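# Breakdown of $1/f$ noise in the individually unfolded Two-Body Random Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $1/f$ law reported for the Two-Body Random Ensemble (TBRE) fails at low frequency when the dimension $D$ grows, and that individual unfolding with few parameters cannot repair it. For four or more fermions, every unfolding of the whole spectrum with fewer than $c\log D/\log\log D$ parameters leaves fluctuations that grow as a power of $D$. For many fermions, discarding the spectral edges does not help: with a fixed number of parameters, the low-frequency power is $D^{2-o(1)}$ instead of order one. With the usual fifth-degree polynomial, the fitted exponent of individual members tends to $\alpha=2$.

---

Level fluctuations are the standard signature of quantum chaos. They are expected to be Poissonian in integrable systems [1] and to follow random matrix theory in chaotic ones [2]. When the levels are read as a time series, these two cases become $1/f^2$ and $1/f$ noise [3]. For the classical ensembles the $1/f$ law was derived in Ref. [4], and a nonperturbative theory of the unitary case was given in Ref. [5].

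Many-body systems have few-body forces, and the TBRE [6] is their natural random model. Relaño, Molina and Retamosa [7] diagonalized it for six fermions and dimensions up to 3003. After unfolding each spectrum with its own polynomial, they found exponents between $1.07$ and $1.09$. They concluded that the ensemble and its individual members show $1/f$ noise. The purpose of this paper is to decide whether that conclusion survives in large spaces.

The difficulty is that the smooth level density varies from member to member. Mon and French described this variation by normal modes [8], and individual unfolding is the accepted remedy [9,10]. Unfolding can itself distort long-range statistics [11]. The closest earlier work concerns the related Sachdev–Ye–Kitaev (SYK) model [12–14]. There, Jia and Verbaarschot [13] argued from numerics and moment estimates that the number of modes to be subtracted is roughly of order $\log D$. Berkooz *et al.* [14] described a hierarchy of such modes perturbatively. These works study particular expansions of the density. We prove lower bounds that hold for all unfolding procedures with a given number of parameters, linear or not.

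Consider $N$ spinless fermions in $M$ orbitals, with $3\le N\le 2M/3$. Put $M'=M-N$ and $D=\binom MN$. For a pair $A=\{i<j\}$ let $b_A^\dagger=a_i^\dagger a_j^\dagger$. The Hamiltonian is

$$
H=H(V)=\sum_{A,B}V_{AB}\,b_A^\dagger b_B,\qquad
\mathbb E\,V_{AB}V_{A'B'}=\sigma^2(\delta_{AA'}\delta_{BB'}+\delta_{AB'}\delta_{BA'}), \tag{1}
$$

where $V$ is a centered real symmetric Gaussian matrix. We fix the energy scale by $\sigma=2/(NM')$. We write $\operatorname{tr}=D^{-1}\operatorname{Tr}$, and $u(E)$ for the fraction of levels not exceeding $E$. The letters $c,C$ denote positive constants, and $(x)_j=x(x-1)\cdots(x-j+1)$.

An unfolding is a function $F$ chosen from a family $\mathcal F$. The family may depend on $N$ and $M$, but not on the member. We say that $\mathcal F$ has *$p$ parameters* in either of two cases:

- it is a linear space of dimension at most $p$;
- it has the form $\{F_\theta:\theta\in[0,1]^p\}$, with $\sup_E|F_\theta(E)-F_{\theta'}(E)|\le DM^{10}|\theta-\theta'|_\infty$.

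The first case includes polynomials and splines with fixed knots. The second includes Gram–Charlier fits with adjustable centroid and width. The choice of $F$ in $\mathcal F$ may use complete knowledge of the spectrum.

We retain $d$ consecutive levels and denote their images under $F$ by $x_0,\dots,x_{d-1}$. We call $F$ *admissible* if it is nondecreasing over the retained range and the mean unfolded spacing is at most 2. As in Ref. [7],

$$
\delta_q=x_q-x_0-q,\qquad S(k)=\Big|\frac1d\sum_{q=0}^{d-1}\delta_q\,e^{2\pi ikq/d}\Big|^2. \tag{2}
$$

For the Gaussian Orthogonal Ensemble (GOE), $S(k)\simeq1/(2\pi^2k)$ on average when $1\ll k\ll d$ [4], and the total power is of order $\log d$. In contrast, we say that $F$ *leaves a residual $\varepsilon$* if

$$
\max_q|\delta_q|\ge\varepsilon D,\qquad
\sum_{k=1}^{d-1}S(k)\ge\frac{\varepsilon^3D^2}{3},\qquad
\max_{1\le k\le 28\varepsilon^{-3}}S(k)\ge\frac{\varepsilon^6D^2}{400}, \tag{3}
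$$

where $k\le d/2$ in the last maximum. Our first result holds uniformly in the particle number.

**Theorem 1.** *Fix $0<\gamma<1/4$, put $\varepsilon=M^{-2}D^{-\gamma}$, and discard at most $\varepsilon D$ levels at each edge. Let $\mathcal F$ have*

$$
p\le\frac{\gamma^2}{400}\,\frac{\log D}{\log\log D} \tag{4}
$$

*parameters. With probability tending to one as $M\to\infty$, every admissible $F\in\mathcal F$ leaves a residual $\varepsilon$.*

For small $\gamma$, the total power is thus at least a positive power of $D$ whenever $N\ge4$. For $N=6$ it is at least $cD^{1-3\gamma}$. Even for $N=3$, some $\delta_q$ reaches $cD^{1/3-\gamma}$. For $N=2$ the ensemble is the GOE itself and no fitting is needed.

In practice a fixed fraction of the levels is discarded. The second result shows that the obstruction is present in every part of the bulk.

**Theorem 2.** *Fix $0<\kappa<1/2$ and $0<u_1<u_2<1$, and retain the levels with index between $u_1D$ and $u_2D$. Let $N\to\infty$ with $(p+1)\log M\le N^{1/2-\kappa}$. With probability tending to one, every admissible $F\in\mathcal F$ leaves a residual $\varepsilon=M^{-C_\kappa(p+1)}$, where $C_\kappa$ depends only on $\kappa$.*

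This covers every fixed filling up to $2/3$, and dilute limits such as $M=N^a$. Since $D\ge(3/2)^N$, here $\varepsilon=D^{-o(1)}$. Hence $S(k)\ge D^{2-o(1)}$ at some frequency $k\le D^{o(1)}$. On the other hand, Eq. (6) below gives $S(k)=O(1)$ for $k$ of order $d$. Therefore, *if a power law $1/k^\alpha$ describes the logarithmically binned spectrum at all frequencies, even up to factors $D^{o(1)}$, then $\alpha\ge2-o(1)$.* Because $S\ge0$, the same conclusion holds for the ensemble average.

For the procedure of Ref. [7] the exponent can be found exactly.

**Theorem 3.** *Fit a polynomial of degree five to the points $(E_i,i)$ by least squares, and then discard 5% of the levels at each edge. Average $S(k)$ over the bins $K\le k<2K$, where $K$ runs over the powers of two between a sufficiently large constant and $d/4$. As $N\to\infty$, the exponent obtained by a log-log least-squares fit tends to $2$ in probability.*

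The idea behind the first two theorems is a count of dimensions. A successful unfolding would confine the staircase $u$ to a thin neighborhood of a $p$-dimensional family. We show that many more than $p$ spectral moments fluctuate independently on a larger scale. We begin with the deterministic step.

**Lemma 1.** *Let $\varepsilon D\ge1$ and $h=\lceil\varepsilon D\rceil$. If an admissible $F$ does not leave a residual $\varepsilon$, then*

$$
|u(E)-F(E)/D-\mathrm{const}|\le3\varepsilon \tag{5}
$$

*between the retained levels $q=h$ and $q=d-1-h$. The staircases that satisfy (5) on a given interval, for some $F\in\mathcal F$, fall into at most $(CM^{10}/\varepsilon)^{p+1}$ classes. Two staircases in one class differ by at most $C\varepsilon$ on that interval.*

*Proof.* Put $y_q=x_q-x_{q-1}-1$ and $\hat y_k=\sum_{q=1}^{d-1}y_qe^{2\pi ikq/d}$. Admissibility gives $y_q\ge-1$ and $\sum|y_q|\le3d$. Summation by parts yields

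$$
S(k)=\frac{|\hat y_k-\delta_{d-1}|^2}{4d^2\sin^2(\pi k/d)}\le\frac{9d^2}{4k^2},\qquad 1\le k\le d/2. \tag{6}
$$

The frequencies $k>\lceil27\varepsilon^{-3}\rceil$ and their mirror images $d-k$ thus carry at most $\varepsilon^3D^2/6$ of the power. So the second inequality in (3) implies the third, and one of the first two must fail.

Suppose the second fails, and let $\langle\delta\rangle$ be the mean of the $\delta_q$. Parseval's identity gives $\sum_q(\delta_q-\langle\delta\rangle)^2<h^3/3$. Since $\delta_{q+1}\ge\delta_q-1$, a positive deviation larger than $h$ would force the next $h$ deviations to exceed $h-1,h-2,\dots,0$. This contradicts the bound on the sum. Negative deviations are excluded in the same way, going backwards. Hence $|\delta_q-\langle\delta\rangle|\le h$ for $h\le q\le d-1-h$.

If the first inequality fails, the same bound holds with $0$ in place of $\langle\delta\rangle$. In both cases the monotonicity of $F$ between consecutive levels gives (5).

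For a linear family, the functions $F/D+\mathrm{const}$ in (5) lie in a bounded ball of a normed space of dimension at most $p+1$. This ball is covered by $(C/\varepsilon)^{p+1}$ balls of radius $\varepsilon$. For the other type of family, use a grid of mesh $\varepsilon M^{-10}$ for $\theta$, and a grid of mesh $\varepsilon$ for the value of $F/D+\mathrm{const}$ at one point. ∎

The main estimate says that the moments cannot concentrate on a small set.

**Lemma 2.** *Let $6\le n\le M/24$, and let $P_j$ be a monic polynomial of degree $j$ for $1\le j\le n$. The probability that $(\operatorname{tr}P_j(H))_{j\le n}$ lies in a given union of $\mathcal N$ cubes of half-side $\eta$ is at most*

$$
\frac{C}{nN}+\mathcal N\,\big[\eta\,M^2(nN)^{3n}\big]^n. \tag{7}
$$

*Proof.* This vector is obtained from the moments $m_j=\operatorname{tr}H^j$ by an affine map that preserves volume. It is therefore enough to bound the probability that $\mathbf m=(m_1,\dots,m_n)$ lies in a set of given volume. Take independent copies $Y_1,\dots,Y_n$ of $V$ and define the Jacobian

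$$
J=\det\big[\partial_{Y_i}m_j(V)\big]_{i,j\le n},\qquad \partial_Ym_j=j\operatorname{tr}\big[H(Y)H(V)^{j-1}\big]. \tag{8}
$$

It is a homogeneous polynomial of degree $\nu=n(n+1)/2$ in the couplings. We first bound its norm from below. For this we evaluate it on nilpotent interactions, in the spirit of Kostant's treatment of invariant polynomials [15].

For a homogeneous polynomial $P=\sum_{\mathbf a}P_{\mathbf a}g^{\mathbf a}$ put $\|P\|_*^2=\sum_{\mathbf a}\mathbf a!\,|P_{\mathbf a}|^2$. This is the mean of $|P|^2$ when the variables are standard *complex* Gaussians. We use three properties.

1. For real Gaussian variables, $\mathbb E|P|^2\ge\|P\|_*^2$. Indeed, $\|P\|_*$ is the norm of the top Hermite component of $P$.
2. Restriction to a complex subspace does not increase $\|P\|_*$. Indeed, restriction amounts to averaging over the orthogonal complement.
3. Bombieri's inequality [16] states that $\|PQ\|_*\ge\|P\|_*\|Q\|_*$ for homogeneous $P$ and $Q$.

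With complex couplings, $V$ is a complex symmetric matrix with density proportional to $\exp(-\operatorname{Tr}V^\dagger V/2\sigma^2)$.

Let $e_i$ be the original orbitals and put $f_i=(e_{2i-1}+\mathrm i\,e_{2i})/\sqrt2$. The $f_i$ and their conjugates $\bar f_i$ are orthonormal. Choose disjoint index sets $\mathcal A_s,\mathcal A_s'$, for $1\le s\le n$, each of size $m=\lfloor M/4n\rfloor$. Let $\mathcal P_s$ be the span of the $m^2$ pair states $f_a\wedge f_{a'}$ with $a\in\mathcal A_s$ and $a'\in\mathcal A'_s$. We restrict the variables to

$$
V=\sum_{s<n}(W_s+W_s^T),\quad W_s:\mathcal P_s\to\mathcal P_{s+1};\qquad
Y_j=R_j+R_j^T,\quad R_j:\mathcal P_j\to\mathcal P_1. \tag{9}
$$

The transposed blocks act only on the orbitals $\bar f_i$. On this subspace the entries of the $W_s$ and $R_j$ are independent complex Gaussians of variance $\sigma^2$.

Consider $\operatorname{tr}[H(R_j)H(V)^{l-1}]$. A contributing product must conserve the particle number in every group of orbitals. The factors $W_s$ move pairs only upwards, and the factors $W_s^T$ move conjugate pairs only downwards. Hence the product contains each of $W_1,\dots,W_{j-1}$ exactly once and nothing else. In particular $l=j$, so the matrix in (8) is diagonal.

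In each group $s\le j$ one pair is created and one is destroyed, and they must be the same pair. The two operators combine into the projector on "both orbitals full" or on "both orbitals empty", according to their order. Pair operators of different groups commute, so no signs appear. The term $R_j^T$ gives an equal contribution, by transposition. Thus

$$
\partial_{Y_j}m_j=2j\,w_j\operatorname{Tr}(R_jW_{j-1}\cdots W_1), \tag{10}
$$

where $w_j$ is a sum of nonnegative terms, one for each ordering of the $W_s$. Keep only the ordering with group 1 full and the others empty. Since $M'-2n\ge M/4$,

$$
w_j\ge\frac{(N)_2\,(M')_{2j-2}}{(M)_{2j}}\ge M^{-2}16^{-j}.
$$

The trace in (10) has $\|\cdot\|_*$-norm $(\sigma m)^j$, and $\sigma m\ge1/(4nN)$. Properties 1–3 now give

$$
(\mathbb E J^2)^{1/2}\ge M^{-2n}(64nN)^{-\nu}. \tag{11}
$$

The Carbery–Wright inequality [17] states that a polynomial of degree $\nu$ in Gaussian variables obeys $\mathbb P(|J|\le t\,(\mathbb EJ^2)^{1/2})\le C\nu t^{1/\nu}$. Take $t=(n^3N)^{-\nu}$. Outside an event of probability $C/(nN)$, we obtain $|J|\ge\lambda^n$ with $\lambda=M^{-2}(8n^2N)^{-n-1}$.

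To pass from the Jacobian to a probability we use a multidimensional form of Kane's rotation argument [18]. Take independent copies $V_0,\dots,V_n$ of $V$, and put $V(\theta)=\sum\theta_iV_i$ for $\theta$ on the unit sphere $\mathbb S^n$. At each $\theta$, the matrix $V(\theta)$ and its derivatives along an orthonormal tangent frame have the law of $(V,Y_1,\dots,Y_n)$. The Jacobian of the map $\theta\mapsto\mathbf m(V(\theta))$ is then $\pm J$.

By Bézout's theorem, this map has at most $2\,n!$ regular preimages of any point. Average over $\theta$ and apply the area formula. For every Borel set $\mathcal B$ this gives

$$
\mathbb P(\mathbf m\in\mathcal B,\ |J|\ge\lambda^n)\le\frac{2\,n!\operatorname{vol}\mathcal B}{|\mathbb S^n|\,\lambda^n}\le\Big(\frac{n^2}{\lambda}\Big)^n\operatorname{vol}\mathcal B, \tag{12}
$$

where we used $|\mathbb S^n|\ge2/n!$. Finally, $2n^2/\lambda\le M^2(nN)^{3n}$ for $n\ge6$ and $N\ge3$. ∎

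*Proof of Theorem 1.* The standard bound on the GOE norm gives $\|V\|\le2\sigma M$ with probability tending to one. In that case $\|H\|\le\binom N2\|V\|\le6N$. Note also that $M\le CD^{1/3}$, so $\varepsilon D\ge1$ for large $M$.

Consider the members with $\|H\|\le6N$ for which some admissible $F$ does not leave a residual $\varepsilon$. Divide $[-6N,6N]$ into cells of length about $\varepsilon$. Classify these members first by the two cells containing the endpoints of the range of (5). Then classify them by Lemma 1 on the interval between those cells. The number of classes is

$$
\mathcal N\le(CN/\varepsilon)^2(CM^{10}/\varepsilon)^{p+1}\le D^{5(p+3)}.
$$

To the left of the first cell $u\le C\varepsilon$, and to the right of the second $u\ge1-C\varepsilon$. So two staircases in one class satisfy $\int|u-u'|\,dE\le CN\varepsilon$. Integrating by parts, their first $n$ moments differ by at most $\eta=Cn(6N)^n\varepsilon$.

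Choose $n=\lfloor\gamma\log D/(30\log\log D)\rfloor$. Since $N\le C\log D$ and $\log D\le M$, for large $M$ we have $6\le n\le M/24$ and

$$
\eta M^2(nN)^{3n}\le(nN)^{5n}D^{-\gamma}\le D^{-\gamma/2}.
$$

By Lemma 2, these members have probability at most $C/(nN)+D^{5(p+3)-\gamma n/2}$. This tends to zero under condition (4). ∎

To discard the edges, we must show that a window of the spectrum already determines the moments. We need control of all the normal modes of an individual member. Let $\mathrm{He}_l$ be the monic Hermite polynomials, and define

$$
\varphi(z)=e^{-z^2/2}\operatorname{tr}e^{zH}=\sum_{l\ge0}\zeta_lz^l,\qquad \zeta_l=\frac{\operatorname{tr}\mathrm{He}_l(H)}{l!}. \tag{13}
$$

The next proof separates isolated Wick contractions from overlapping ones. This idea underlies the binary correlation method [8] and rigorous expansions for spin and SYK models [19]. Here the fixed particle number couples all contractions, and we treat it by a contour integral.

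**Lemma 3.** *For all complex $z$ and all $l\ge1$,*

$$
\mathbb E|\varphi(z)|^2\le Ce^{C|z|^4/N},\qquad \mathbb E\,\zeta_l^2\le\Big(\frac{C}{lN}\Big)^{l/2}. \tag{14}
$$

*Proof.* Expand $\mathbb E[\operatorname{tr}e^{zH}\operatorname{tr}e^{\bar zH}]$ in powers of $H$. Write the traces as averages over Slater determinants $\Omega_1,\Omega_2$, and apply Wick's theorem. The expansion converges absolutely.

Each contraction has weight $\sigma^2$ and a label $(A,B)$, which consists of four orbital slots. One end of the contraction is $b_A^\dagger b_B$. The other end is either the same operator or its adjoint.

Call a contraction *free* if both ends lie in one trace and its four orbitals are distinct and occur nowhere else in that trace. Call all other contractions *bound*. The ends of a free contraction commute with the other factors. Their product is zero unless they are adjoint, and then it projects on one pair being full and the other empty.

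Fix $\Omega_1,\Omega_2$ and the bound contractions. Suppose their ends in the first trace involve $f$ full and $v$ empty orbitals of $\Omega_1$. Insert $j$ free contractions into that trace. The sum over their positions, combined with the factorial of the exponential series, gives $1/(2^jj!)$. Their labels can be chosen in $(N-f)_{2j}(M'-v)_{2j}/4^j$ ways. The free contractions therefore multiply the term by

$$
G(z)=\sum_{j\ge0}\frac{(z^2/2)^j}{j!}\,\frac{(N-f)_{2j}(M'-v)_{2j}}{(NM')^{2j}}. \tag{15}
$$

The second trace gives an analogous factor.

Cauchy's formula for the Taylor coefficients of $e^w$, on the circle $|w|=N$, gives

$$
\frac{(N-f)_{2j}}{N^{2j}}=\int_{-\pi}^{\pi}e^{2ij\theta}\,d\mu(\theta),\qquad
|d\mu|=\frac{(N-f)!}{N^{N-f}}\,e^{N\cos\theta}\frac{d\theta}{2\pi}\le Ce^f\sqrt N\,e^{-2N\theta^2/\pi^2}d\theta.
$$

Here we used Stirling's formula and $(N)_f\ge(N/e)^f$. The same representation holds for $M'$, with a measure $\mu'$, and $M'\ge N/2$. Thus

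$$
G(z)=\iint\exp\big(\tfrac12z^2e^{2i(\theta+\theta')}\big)\,d\mu\,d\mu'.
$$

Since $|e^{2i(\theta+\theta')}-1|\le2|\theta|+2|\theta'|$, Gaussian integration gives

$$
|G(z)|\le Ce^{f+v}\,|e^{z^2/2}|\,e^{C|z|^4/N}. \tag{16}
$$

It remains to sum over configurations of $r$ bound contractions. The pairings, the division of the ends between the traces and the exponential series contribute $2^r|z|^{2r}/r!$. The choice of the second ends contributes $2^r$. The two factors $e^{f+v}$ together contribute at most $e^{8r}$.

To count labels with a nonzero matrix element, read the operators in the order in which they act. At the first end of a contraction, each annihilation slot has at most $N$ possible values and each creation slot at most $M$. A slot that repeats the orbital of an earlier slot has at most $4r$ values.

Every bound contraction has a slot whose orbital also occurs in another slot. For contractions within one trace, this is the definition. For a contraction joining the traces, the diagonal matrix element would otherwise vanish. Hence at least $r/2$ slots are repetitions. The number of labelings is at most $2^{4r}(NM)^{2r}(4r/N)^{r/2}$, a bound which is trivially true when $4r>N$.

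Since $\sigma NM\le6$, the bound contractions contribute in total at most

$$
\sum_{r\ge0}\frac{(C|z|^2)^r}{r!}\Big(\frac rN\Big)^{r/2}\le\sum_{r\ge0}\frac{(C|z|^2/\sqrt N)^r}{\sqrt{r!}}\le Ce^{C|z|^4/N}.
$$

Together with (16), this proves the first inequality in (14). Cauchy's formula on the circle $|z|=(lN)^{1/4}$ gives the second. ∎

In particular, when $N\to\infty$ the moments of an individual spectrum converge in probability to the Gaussian ones. So $u$ converges uniformly to the normal distribution function $\Phi$. We call a member *regular* if

$$
|\zeta_l|\le N\Big(\frac{C_0}{lN}\Big)^{l/4}\quad\text{for all }l\ge1. \tag{17}
$$

For a large enough constant $C_0$, Chebyshev's inequality shows that this has probability at least $1-N^{-2}$.

**Lemma 4.** *Fix an interval $I$ and $0<\kappa<1/2$. Let $N$ be large and $C_\kappa\log N\le\ell\le N^{(1-\kappa)/2}$. If two regular members satisfy $|u-u'|\le Ce^{-\ell}$ on $I$, then*

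$$
|\operatorname{tr}\mathrm{He}_j(H)-\operatorname{tr}\mathrm{He}_j(H')|\le N^je^{-\kappa\ell/6},\qquad 1\le j\le\sqrt N. \tag{18}
$$

*Proof.* Smooth the difference of the two normalized level densities with a Gaussian of variance $N^{-1/2}$, and call the result $\rho$. It is the convolution of $u-u'$ with the derivative of that Gaussian. Therefore $|\rho|\le CN^{1/4}e^{-\ell}$ on the middle half of $I$.

Put $\Delta_l=\zeta_l-\zeta_l'$ and $\tau^2=1+N^{-1/2}$. The Fourier transform of $\rho$ is $e^{-\tau^2t^2/2}\sum_l\Delta_l(it)^l$. We truncate this series at $l\le\sqrt N$ and estimate the error. Let $t_0^2=e^{-4}N/C_0$.

- For $|t|\le t_0$ we have $|t|^le^{-t^2/2}\le(lt_0^2)^{l/4}$. By (17), the term of order $l$ is at most $2Ne^{-l}$.
- For $|t|>t_0$, the full transform is at most $2e^{-t^2/(2\sqrt N)}$. The truncated one is at most $CN|t|^{\sqrt N}e^{-t^2/2}\le e^{-t^2/4}$.

Fourier inversion gives, uniformly in $x$,

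$$
\rho(x)=\frac{e^{-x^2/2\tau^2}}{\sqrt{2\pi}\,\tau}\,Q(x/\tau)+O(e^{-c\sqrt N}),\qquad
Q(y)=\sum_{1\le l\le\sqrt N}\Delta_l\tau^{-l}\mathrm{He}_l(y). \tag{19}
$$

Thus $|Q|\le Ne^{-\ell}$ on a fixed interval $[y_0-w,y_0+w]$.

Let $\xi$ be a standard Gaussian. From (17), the bound $|\mathrm{He}_l(y)|\le(|y|+\sqrt l)^l$ and orthogonality, we obtain two further estimates:

$$
|Q(y)|\le CN\quad\text{for complex }|y-y_0|\le N^{1/4},\qquad \mathbb E\,Q(\xi)^2\le CN^2. \tag{20}
$$

Let $T$ be the Taylor polynomial of $Q$ at $y_0$ of degree $L=\lfloor\ell/\log N\rfloor$. At distance $a\le N^{1/4}/2$ from $y_0$, it differs from $Q$ by at most $CN(aN^{-1/4})^L$.

Put $X=\sqrt\ell$. By the extremal property of Chebyshev polynomials, $|T|$ on $[y_0-2X,y_0+2X]$ is at most $(4X/w)^L$ times its maximum on $[y_0-w,y_0+w]$. For large $N$ we have $4X/w\le N^{1/4}$ and $4XN^{-1/4}\le N^{-\kappa/5}$. Hence

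$$
\sup_{|y|\le X}|Q|\le\Big(\frac{4X}{w}\Big)^LNe^{-\ell}+CN\Big(\frac{4X}{N^{1/4}}\Big)^L\le CN^2e^{-\kappa\ell/5}. \tag{21}
$$

The difference in (18) equals $j!\,\Delta_j=\tau^j\,\mathbb E[Q(\xi)\mathrm{He}_j(\xi)]$. For $|\xi|\le X$ we use (21). For $|\xi|>X$ we use Hölder's inequality, Eq. (20) and the hypercontractive bound $\|\mathrm{He}_j(\xi)\|_4\le3^{j/2}\sqrt{j!}$ [20]. The result is at most

$$
C\tau^j(3j)^{j/2}\big(N^2e^{-\kappa\ell/5}+Ne^{-\ell/8}\big),
$$

which gives (18) when $C_\kappa$ is large enough. ∎

*Proof of Theorem 2.* Put $\ell=C_\kappa(p+1)\log M$, so that $\varepsilon=e^{-\ell}$. For large $N$ this $\ell$ is in the range of Lemma 4. Fix a closed interval $I$ inside $(\Phi^{-1}(u_1),\Phi^{-1}(u_2))$. With probability tending to one, the member is regular and the range of (5) contains $I$.

Among such members, consider those for which some admissible $F$ does not leave a residual $\varepsilon$. By Lemma 1 they fall into $\mathcal N\le e^{2(p+1)\ell}$ classes. Take $n=\lfloor\kappa\ell/(100\log N)\rfloor$. By Lemma 4, the vectors $(\operatorname{tr}\mathrm{He}_j(H))_{j\le n}$ of one class lie in a cube of half-side $\eta=N^ne^{-\kappa\ell/6}$.

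For large $C_\kappa$ we have $60(p+1)/\kappa\le n\le\min(\sqrt N,M/24)$ and

$$
\eta M^2(nN)^{3n}\le M^2N^{7n}e^{-\kappa\ell/6}\le e^{-\kappa\ell/20}.
$$

Lemma 2 bounds the probability of all these classes by $C/(nN)+e^{-(p+1)\ell}$, which tends to zero. ∎

*Proof of Theorem 3.* The moments converge and $u\to\Phi$ uniformly, so the normal equations of the fit converge in probability. The fitted polynomial, divided by $D$, tends to the Gaussian $L^2$ projection of $\Phi$ on polynomials of degree five. Its Hermite coefficients are $\mathbb E\,\Phi^{(j)}(\xi)/j!$, and $\mathbb E\,\Phi'(\xi+a)=e^{-a^2/4}/(2\sqrt\pi)$. The limit is therefore

$$
P(x)=\frac12+\frac1{2\sqrt\pi}\Big(\frac{43}{32}x-\frac{7}{48}x^3+\frac{x^5}{160}\Big). \tag{22}
$$

The retained range tends to $|x|\le x_*=\Phi^{-1}(0.95)\approx1.645$, where $P'>0$. Consequently

$$
\delta_{d-1}/D\longrightarrow P(x_*)-P(-x_*)-0.9\approx0.023\ne0. \tag{23}
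$$

Moreover, $x_q/D$ converges uniformly to a Lipschitz function of $q/D$. So the sum of $|y_q|$ over any $\lceil d/K\rceil$ consecutive indices is at most $Cd/K+o(d)$.

Majorize the bin by a Fejér weight, and write $\|\cdot\|$ for the distance to the nearest integer. Uniformly in $K$,

$$
\frac1K\sum_{K\le k<2K}|\hat y_k|^2\le C\sum_{q,q'}\frac{|y_q|\,|y_{q'}|}{1+K^2\|(q-q')/d\|^2}\le Cd^2\Big(\frac1K+o(1)\Big). \tag{24}
$$

For $K$ above a large constant, the right side is less than $\delta_{d-1}^2/4$. By Eq. (6), every bin average of $S$ then lies between $cd^2/K^2$ and $Cd^2/K^2$. The number of bins grows as $\log d$, so the fitted exponent is $2+O(1/\log d)$. ∎

The mismatch (23) can be removed by rescaling the unfolded levels to unit mean spacing. The rescaled function is still a polynomial, however, so Theorem 2 continues to apply to it.

We have shown that individual unfolding with few parameters does not make the long-range statistics of the TBRE agree with those of the GOE. At least of order $\log D/\log\log D$ parameters are needed for the whole spectrum. This is close to the number of modes estimated heuristically for the SYK model [13]. In a central window at fixed filling, more than $N^{1/2-\kappa}$ parameters are needed, for every $\kappa>0$.

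These results are asymptotic and do not conflict with the computations of Ref. [7]. They show that the $1/f$ law observed there down to the lowest frequencies is a property of small spaces. They leave open whether $1/f$ noise holds at higher frequencies once leakage from the slow modes is suppressed, and whether about $\log D$ parameters suffice. They also do not cover fixed $N$ with a fixed fraction of discarded levels. In applications to large many-body spectra, an exponent near 2 obtained with a fixed unfolding should not be taken as evidence of regular dynamics.

---

[1] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).

[2] O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] A. Relaño, J. M. G. Gómez, R. A. Molina, J. Retamosa and E. Faleiro, Phys. Rev. Lett. **89**, 244102 (2002).

[4] E. Faleiro *et al.*, Phys. Rev. Lett. **93**, 244101 (2004).

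[5] R. Riser, V. Al. Osipov and E. Kanzieper, Phys. Rev. Lett. **118**, 204101 (2017).

[6] J. B. French and S. S. M. Wong, Phys. Lett. B **33**, 449 (1970); O. Bohigas and J. Flores, Phys. Lett. B **34**, 261 (1971).

[7] A. Relaño, R. A. Molina and J. Retamosa, arXiv:nlin/0405013.

[8] K. K. Mon and J. B. French, Ann. Phys. (N.Y.) **95**, 90 (1975).

[9] J. Flores, M. Horoi, M. Müller and T. H. Seligman, arXiv:cond-mat/0006144.

[10] A. D. Jackson *et al.*, arXiv:cond-mat/0009332.

[11] J. M. G. Gómez, R. A. Molina, A. Relaño and J. Retamosa, Phys. Rev. E **66**, 036209 (2002).

[12] H. Gharibyan, M. Hanada, S. H. Shenker and M. Tezuka, arXiv:1803.08050.

[13] Y. Jia and J. J. M. Verbaarschot, arXiv:1912.11923.

[14] M. Berkooz, N. Brukner, V. Narovlansky and A. Raz, arXiv:2104.03336.

[15] B. Kostant, Amer. J. Math. **85**, 327 (1963).

[16] B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery, J. Number Theory **36**, 219 (1990).

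[17] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001), Theorem 8.

[18] D. M. Kane, arXiv:0912.2709; see also arXiv:1204.0543 for anticoncentration of polynomial maps.

[19] L. Erdős and D. Schröder, Math. Phys. Anal. Geom. **17**, 441 (2014); A. Zlokapa, arXiv:2604.21089.

[20] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.
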